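\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\cc}{\mathfrak c}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\bbP}{\mathbb P}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\RK}{{\rm RK}}

\begin{document}

\title{Grafted well founded trees and Tukey types of ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
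Shelah built ultrafilters far from $P$-points out of towers of well founded trees. We consider two questions on the Tukey order, and apply his method to the second. Dobrinen asked whether every Tukey type of ultrafilters below the top has only $\cc$ members. We show that, consistently with GCH, such a type has $2^{\cc}$ members. Todorcevic proved that selective ultrafilters are Tukey minimal. We show that the converse fails: under $\diamondsuit$ there are $2^{\cc}$ minimal types none of which contains a $P$-point.
\end{abstract}

\maketitle

\section{Introduction}

A basic invariant of an ultrafilter $U$ is the cofinal type of $(U,\supseteq)$. All our ultrafilters are non-principal and live on countable sets. Recall that $W$ is \emph{Tukey below} $U$, written $W\le_T U$, if there is a monotone map $\varphi:U\to W$ whose range is a base of $W$. Equivalently, some map from $W$ to $U$ sends unbounded families to unbounded families. The \emph{Tukey type} of $U$ is the set of ultrafilters on $\omega$ which are Tukey equivalent to $U$. The Rudin--Keisler relation $W\le_{\RK}U$ implies $W\le_TU$. For background see the survey \cite{Dsurvey}.

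The following picture has emerged.

\begin{fact}\label{known}
\begin{enumerate}[(A)]
\item There is a largest type, the \emph{top}. It is the cofinal type of $[\cc]^{<\omega}$ \cite{Is}, and it has $2^{\cc}$ members (see \cite{Dsurvey}). Consistently it is the only type \cite{CZ}.
\item For the familiar ultrafilters below the top, cofinal maps can be described by countably much information, so their types have only $\cc$ members. This holds for $P$-points \cite{DT}, their iterated sums \cite{RT,D20}, and the generic ultrafilter for $\cP(\omega^2)/\mathrm{Fin}^{\otimes2}$ \cite{BDR}.
\item The $\le_{\RK}$-minimal ultrafilters are exactly the selective ones. By a theorem of Todorcevic, selective ultrafilters are also Tukey minimal \cite{RT}.
\item The types below a given ultrafilter have been computed in many cases \cite{DT14,DMT,D16,Oz}. In each of them every minimal type contains a selective ultrafilter.
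\end{enumerate}
\end{fact}

We ask whether (B) and (D) are instances of general theorems.

\begin{question}[Dobrinen {\cite[Problem 2]{D11}}]\label{qsize}
If $U$ is not Tukey top, must the type of $U$ have cardinality $\cc$?
\end{question}

\begin{question}\label{qmin}
If $U$ is Tukey minimal and not Tukey top, must it be Tukey equivalent to a selective ultrafilter, or at least to a $P$-point?
\end{question}

We do not know a place where Question~\ref{qmin} is printed in this form. It is the converse of Todorcevic's theorem. It also belongs to the problem of describing initial Tukey structures \cite{DMT}, and to the problem of how far the two orders differ \cite{Dsurvey}.

Our tool for Question~\ref{qmin} comes from Shelah \cite{Sh980}, who obtains an ultrafilter with no $P$-point quotient from an $\omega_1$-tower of well founded trees. At a limit stage he takes one subtree from each of countably many earlier trees and joins them under a new root. A single one of these pieces does not matter to the ultrafilter, so the pieces can be chosen to meet additional dense requirements \cite[3.3(1), 3.9]{Sh980}. The main points here are:
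\begin{enumerate}[(A)]
\item we prune a tree by one infinite set, used at all of its nodes; then the quotients given by the tower remember the whole cofinal type (Lemma~\ref{remember});
\item we choose the pieces at limit stages so that every cofinal map becomes Borel (Lemma~\ref{borel});
\item hence, under $\diamondsuit$, there are $2^{\cc}$ minimal types containing no $P$-point (Theorem~\ref{minimal});
\item in a second construction, with a similar limit step, the pieces are open sets of a growing topology, and we choose them so that only prescribed infinite intersections become large (Lemma~\ref{nottop});
\item hence, consistently with GCH, an ultrafilter below the top lies above $2^{\cc}$ selective ultrafilters, and its type has $2^{\cc}$ members (Theorem~\ref{large}).
\end{enumerate}
So both questions have consistent negative answers. In the model of \cite{CZ} they have vacuous positive answers, so both are independent of ZFC.

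Section 2 introduces the trees, Section 3 treats Question~\ref{qmin}, and Section 4, which can be read separately, treats Question~\ref{qsize}.

\begin{remark}
Several ingredients are borrowed. Point (A) extends the reason why a selective ultrafilter is Tukey equivalent to its Fubini square \cite{DT}. The fusion in (B) is modelled on \cite{DT,BDR}, and following it by a canonical Ramsey theorem is Todorcevic's strategy in \cite{RT}. Making an infinite intersection large by choosing its points one at a time goes back to Milovich \cite{Mi}. Filters of dense sets were used to build ultrafilters below the top in \cite{CZ}. We do not know whether CH alone implies either of our conclusions.
\end{remark}

\section{Towers of well founded trees}

\begin{notation}
For $X\in[\omega]^\omega$, let $X(0)<X(1)<\cdots$ list $X$, and let $X/m=X\setminus(m+1)$. The space $[\omega]^\omega$ has the topology inherited from $2^\omega$.
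\end{notation}

\begin{definition}
A \emph{tree} is a continuous function $x:[\omega]^\omega\to\omega$. For infinite $M$ let
\[x[M]=\{x(X):X\in[M]^\omega\},\qquad R(x)=x[\omega].\]
The \emph{pruning} of $x$ by $M$ is the tree $x^M(X)=x(\{M(j):j\in X\})$. The \emph{graft} of trees $\langle y_m:m<\omega\rangle$ is the tree $z(X)=y_{X(0)}(X/X(0))$.
\end{definition}

The finite initial segments which do not yet determine $x$ form a well founded tree under end-extension, which explains the name. The sets $x^M[L]$ are exactly the sets $x[M']$ with $M'\in[M]^\omega$. For the graft we have
\begin{equation}\label{graft}
z[M]=\bigcup_{m\in M}y_m[M/m].
\end{equation}

\begin{definition}
\begin{enumerate}
\item A \emph{forest} is an infinite set $p$ of trees with pairwise disjoint ranges. Let $R(p)=\bigcup_{x\in p}R(x)$.
\item A tree $y$ \emph{lies over} $p$ if $R(y)\subseteq R(p)$ and, for all infinite $L$ and $x\in p$, the set $y[L]\cap R(x)$ is empty or has the form $x[M]$.
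\item For forests, $q\le p$ means that every $y\in q$ lies over $p$, and that for each $x\in p$ the set $R(x)$ meets $R(y)$ for at most one $y\in q$. We write $q\le^*p$ if $q'\le p$ for a cofinite $q'\subseteq q$.
\item A \emph{thinning} of $p$ is a forest $\{x^{M_x}:x\in S\}$ with $S\subseteq p$ infinite.
\item A \emph{grafting} of $p$ is a forest $\{z_n:n<\omega\}$, where $\langle y_{n,m}:n,m<\omega\rangle$ lists $p$ without repetitions and $z_n$ is the graft of $\langle y_{n,m}:m<\omega\rangle$.
\end{enumerate}
\end{definition}

\begin{observation}\label{basic}
\begin{enumerate}
\item Thinnings and graftings of $p$ are $\le p$.
\item If $q\le p$, then $R(q)=\bigcup_{x\in S}x[M_x]$ for some infinite $S\subseteq p$ and infinite sets $M_x$.
\item The relations $\le$ and $\le^*$ are transitive. If $q\le^*p$ and $p'\subseteq p$ is cofinite, then $q\le^*p'$.
\item For each $A\subseteq\omega$ there is a thinning $q$ of $p$ with $R(q)\subseteq A$ or $R(q)\cap A=\emptyset$.
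\end{enumerate}
\end{observation}

\begin{proof}
Clauses (1) and (2) follow from the definitions and \eqref{graft}.

For (3), let $r\le q\le p$, $y\in r$ and $w\in p$. Each $y[L]$ is a union of sets $x[M_x]$ with $x\in q$, and $R(w)$ meets $R(x)$ for at most one such $x$. So $y[L]\cap R(w)$ has the required form. This $R(x)$ meets the range of at most one member of $r$, hence so does $R(w)$. Thus $r\le p$. If $q\le p$, then only finitely many members of $q$ have range meeting $R(p\setminus p')$, so $q\le^*p'$. Transitivity of $\le^*$ follows.

For (4), the Galvin--Prikry theorem (Fact~\ref{ramsey} below) gives for each $x\in p$ a set $M_x$ with $x[M_x]$ inside $A$ or disjoint from $A$. Keep infinitely many $x$ with the same outcome.
\end{proof}

The next lemma is Shelah's limit step in our setting. The sets $M_k$ in it are arbitrary.

\begin{lemma}\label{limit}
Suppose $r_k$ are forests, $x_k\in r_k$, $r_{k+1}\le r_k\setminus\{x_k\}$, and $M_k\in[\omega]^\omega$ for $k<\omega$. Then for each $j$ the set $\{x_k^{M_k}:k\ge j\}$ is a forest which is $\le r_j$.
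\end{lemma}

\begin{proof}
If $k<k'$, then $R(x_{k'})\subseteq R(r_k\setminus\{x_k\})$, so the ranges are disjoint. For $k\ge j$ we have $r_k\le r_j$, so $x_k$ and its prunings lie over $r_j$. If $w\in r_j$ and $R(w)$ meets $R(x_k)$, then $R(w)$ misses $R(r_k\setminus\{x_k\})$. Hence it misses $R(x_{k'})$ for all $k'>k$.
\end{proof}

\begin{definition}
A \emph{tower} is a $\le^*$-decreasing sequence $\langle p_\alpha:\alpha<\omega_1\rangle$ of forests, each given with an enumeration in order type $\omega$. The \emph{tail} $p_{\alpha,j}$ is $p_\alpha$ without its first $j$ members. We regard a tail as carrying its index $(\alpha,j)$. Let $\cR_\delta$ be the set of tails with $\alpha<\delta$, and let $\cR=\cR_{\omega_1}$.

The \emph{filter of the tower} is the filter $U$ generated by $\{R(r):r\in\cR\}$. Let $\pi_\alpha:R(p_\alpha)\to p_\alpha$ send each point to the tree whose range contains it, and let $U_\alpha=\pi_\alpha(U)$.
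\end{definition}

By \ref{basic}(3), any finitely many members of $\cR_\delta$ have a common $\le$-lower bound in $\cR_\delta$. So $U$ is a proper filter containing the cofinite sets. For each tail $r$, the sets $R(r')$ with $r'\in\cR$ and $r'\le r$ form a base of $U$.

\begin{lemma}\label{remember}
Suppose that $U$ is an ultrafilter and $p_{\alpha+1}$ is a grafting of $p_\alpha$. Then $U_\alpha\equiv_TU$, and $U_\alpha$ is not a $P$-point.
\end{lemma}

\begin{proof}
Let $y_{n,m}$ and $z_n$ be as in the definition of a grafting. For $T\subseteq p_\alpha$ put $M_n(T)=\{m:y_{n,m}\in T\}$ and
\[\Phi(T)=\bigcup\{z_n[M_n(T)]:M_n(T)\text{ is infinite}\}.\]
The map $\Phi$ is monotone. Let $r\le p_{\alpha+1}$ be a tail, and write $R(r)=\bigcup_{n\in S}z_n[M_n]$. By \eqref{graft},
\begin{equation}\label{proj}
\pi_\alpha[R(r)]=\{y_{n,m}:n\in S,\ m\in M_n\}.
\end{equation}
Hence $\Phi(\pi_\alpha[R(r)])=R(r)$. The sets \eqref{proj} form a base of $U_\alpha$, so $\Phi$ maps $U_\alpha$ onto a base of $U$. Thus $U\le_TU_\alpha$, and clearly $U_\alpha\le_{\RK}U$.

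The sets $P_n=\{y_{n,m}:m<\omega\}$ partition $p_\alpha$. None of them is in $U_\alpha$, since $R(p_{\alpha+1}\setminus\{z_n\})\in U$. By \eqref{proj}, each member of $U_\alpha$ has infinite intersection with some $P_n$. So $U_\alpha$ is not a $P$-point.
\end{proof}

\section{Construction of minimal ultrafilters}

We first choose the sets $M_k$ of Lemma~\ref{limit} so as to control a given map. Fix a well-ordering $<^*$ of the finite partial functions from $\omega$ to $\cP(\omega)$.

\begin{definition}\label{fusion}
Let $\delta<\omega_1$ be a limit ordinal, $\langle p_\alpha:\alpha<\delta\rangle$ a $\le^*$-decreasing sequence of enumerated forests, and $f:\cR_\delta\to\cP(\omega)$. An \emph{$f$-fusion} is a forest obtained as follows. Let $\langle\alpha_k:k<\omega\rangle$ be cofinal in $\delta$. At the start of step $k$ we have, for each $l<k$, a tree $x_l$, a finite set $K_l$, and an infinite set $L_l$ lying above $K_l$.
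\begin{enumerate}[(i)]
\item Go through the finitely many functions $s$ with $\dom(s)\subseteq k$ and $s(l)\subseteq K_l$. For each of them ask:
\begin{quote}
are there $r\in\cR_\delta$ and infinite $L'_l\subseteq L_l$ such that $k\notin f(r)$ and $x_l[s(l)\cup L'_l]\subseteq R(r)$ for all $l\in\dom(s)$?
\end{quote}
If so, pick such an $r$ and \emph{mark} it. Then replace $\langle L_l:l\in\dom(s)\rangle$ by the $<^*$-least $\langle L'_l:l\in\dom(s)\rangle$ which works for this $r$.
\item Choose $r_k\in\cR_\delta$ which is $\le$ all marked tails, $\le p_{\alpha_k}$, and, if $k>0$, $\le r_{k-1}\setminus\{x_{k-1}\}$. Let $x_k$ be the first member of $r_k$, and put $K_k=\emptyset$ and $L_k=\omega$.
\item For each $l\le k$, move $\min L_l$ from $L_l$ to $K_l$.
\end{enumerate}
Let $M_l$ be the union of all the values of $K_l$. The fusion is $\{x_l^{M_l}:l<\omega\}$. We also define
\[\Psi_f(A)=\bigcap\{f(r):r\in\cR_\delta,\ A\subseteq R(r)\}\qquad(A\subseteq\omega),\]
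where an empty intersection is $\omega$.
\end{definition}

By Lemma~\ref{limit} the fusion is $\le^*p_\alpha$ for all $\alpha<\delta$. At every moment of the construction $M_l\subseteq K_l\cup L_l$. The map $\Psi_f$ is monotone, and it is Borel because $\cR_\delta$ is countable.

\begin{lemma}\label{borel}
Let $U$ be the filter of a tower, let $\varphi:U\to\cP(\omega)$ be monotone, and put $F(r)=\varphi(R(r))$ for $r\in\cR$. Let $N\prec H(\omega_3)$ be countable and contain the tower, $F$ and $<^*$. Put $\delta=N\cap\omega_1$ and $f=F\restriction\cR_\delta$. If $p_\delta$ is an $f$-fusion, then $\Psi_f(R(r))=\varphi(R(r))$ for every tail $r\le p_\delta$.
\end{lemma}

\begin{proof}
The inclusion $\supseteq$ holds since $\varphi$ is monotone. For the other one, note first that all the values of $x_l,K_l,L_l$ in Definition~\ref{fusion} belong to $N$. [Why? The members of $\cR_\delta$ are countable sets in $N$, and each new value of $L_l$ is definable from $<^*$ and from objects already in $N$.]

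Let $k\notin\varphi(R(r))$. Write $R(r)=\bigcup_{l\in S}x_l[N_l]$ with $N_l\subseteq M_l$ infinite. Consider step $k$ and the function $s$ given by $s(l)=N_l\cap K_l$ for $l\in S\cap k$. When $s$ is treated we have $N_l\setminus s(l)\subseteq L_l$. So $r$ and the sets $N_l\setminus s(l)$ give a positive answer to the question in (i), with $\cR$ and $F$ in place of $\cR_\delta$ and $f$. By elementarity the question itself has a positive answer.

Let $r'$ be the tail marked then, and let $L'_l$ be the chosen sets. For $l\in S\cap k$ we get $N_l\subseteq s(l)\cup L'_l$, hence $x_l[N_l]\subseteq R(r')$. For $l\ge k$ we have $R(x_l)\subseteq R(r_k)\subseteq R(r')$. Thus $R(r)\subseteq R(r')$ and $k\notin f(r')$. So $k\notin\Psi_f(R(r))$.
\end{proof}

We use two classical theorems.

\begin{fact}\label{ramsey}
Let $A\in[\omega]^\omega$.
\begin{enumerate}
\item (Galvin--Prikry \cite{GP}) For every Borel $\mathcal X\subseteq[A]^\omega$ there is $B\in[A]^\omega$ such that $[B]^\omega$ is contained in $\mathcal X$ or disjoint from $\mathcal X$.
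\item (Pr\"omel--Voigt \cite{PV}) For every Borel $\Delta:[A]^\omega\to\mathbb R$ there are $B\in[A]^\omega$ and a function $\Gamma$ on $[B]^\omega$ such that $\Gamma(X)\subseteq X$, and $\Delta(X)=\Delta(Y)\Leftrightarrow\Gamma(X)=\Gamma(Y)$, for all $X,Y\in[B]^\omega$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{canon}
Let $p$ be a forest and let $\Psi:\cP(\omega)\to\cP(\omega)$ be monotone and Borel. Then $p$ has a thinning $q$ satisfying one of the following:
\begin{enumerate}[(a)]
\item $\Psi(R(q))=\emptyset$;
\item some number belongs to $\Psi(R(r))$ for all forests $r\le q$;
\item there is $\sigma:\omega\to q$ such that for every forest $r\le q$ there is $j\in\Psi(R(r))$ with $R(\sigma(j))\cap R(r)\ne\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
List $p$ as $\langle x_n:n<\omega\rangle$. Partition $\omega$ into infinite sets $I_*,I_0,I_1,\dots$ with $\min I_i>I_*(i)$. For $X\in[\omega]^\omega$ put
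\[n_i(X)=X(I_*(i)),\qquad M_i(X)=\{X(j):j\in I_i\},\]
and let $p(X)$ be the thinning of $p$ consisting of the prunings of $x_{n_i(X)}$ by $M_i(X)$, for $i<\omega$. Since trees are continuous, the relation $m\in x_n[M]$ is open in $M$. So $X\mapsto\Psi(R(p(X)))$ is Borel.

By \ref{ramsey}(1) there is $A$ such that $\Psi(R(p(X)))$ is empty for all $X\in[A]^\omega$, or for none. In the first case $q=p(A)$ satisfies (a). Otherwise let $\Delta(X)=\min\Psi(R(p(X)))$, and take $B$ and $\Gamma$ from \ref{ramsey}(2). The set $\{X:\Gamma(X)=\emptyset\}$ is empty or is a fibre of $\Delta$, so it is Borel. After shrinking $B$ we therefore have one of two cases. Either $\Delta$ is constant on $[B]^\omega$, or $\Gamma$ is never empty there. In the latter case $\min\Gamma(X)$ depends only on $\Delta(X)$, so there is $g:\omega\to B$ with $g(\Delta(X))\in X$ for all $X\in[B]^\omega$.

Let $q=p(B)$. Define $h:B\to q$ by sending $n_i(B)$ and all members of $M_i(B)$ to the pruning of $x_{n_i(B)}$ by $M_i(B)$. We claim:
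\begin{itemize}
\item[$(*)$] for every forest $r\le q$ there is $X\in[B]^\omega$ such that $R(p(X))\subseteq R(r)$, and $R(h(m))$ meets $R(r)$ for all $m\in X$.
\end{itemize}
[Why? Write $R(r)=\bigcup_{n\in S}x_n[N_n]$, where $S$ is an infinite set of numbers $n_i(B)$, and $N_{n_i(B)}$ is an infinite subset of $M_i(B)$. Choose $X(0)<X(1)<\cdots$ by induction. For $j\in I_*$ take $X(j)\in S$. For $j\in I_i$ the number $n=X(I_*(i))$ is already chosen, and we take $X(j)\in N_n$.]

For such an $X$ we have $\Delta(X)\in\Psi(R(r))$ by monotonicity. So (b) holds if $\Delta$ is constant. Otherwise (c) holds with $\sigma=h\circ g$.
\end{proof}

We can now answer Question~\ref{qmin}.

\begin{theorem}\label{minimal}
Assume $\diamondsuit$. There are $2^{\cc}$ pairwise Tukey incomparable ultrafilters $U$ on $\omega$ such that:
\begin{enumerate}[(a)]
\item every ultrafilter $W\le_TU$ is Tukey equivalent to $U$;
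\item no $P$-point is Tukey below $U$;
\item $U$ is not Tukey top, and its type has $\cc$ members.
\end{enumerate}
\end{theorem}

\begin{proof}
By $\diamondsuit$ fix $f_\delta:\delta\times\omega\to\cP(\omega)$, for $\delta<\omega_1$, such that every $F:\omega_1\times\omega\to\cP(\omega)$ extends $f_\delta$ for stationarily many $\delta$. We view $f_\delta$ as a function on $\cR_\delta$. List $\cP(\omega)$ as $\langle A_\delta\rangle$, with $\delta$ ranging over the countable limit ordinals.

Let $b$ be a function from these ordinals to $\{0,1\}$. For finite $\alpha$ let $p_\alpha$ be the forest of all constant trees. For limit $\delta$:
\begin{itemize}
\item[--] $p_\delta$ is an $f_\delta$-fusion;
\item[--] $p_{\delta+1}$ is given by Lemma~\ref{canon} for $p_\delta$ and $\Psi_{f_\delta}$;
\item[--] $p_{\delta+2}$ is a grafting of $p_{\delta+1}$;
\item[--] $p_{\delta+3}$ is given by \ref{basic}(4) for $p_{\delta+2}$ and $A_\delta$;
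\item[--] for $4\le n<\omega$, $p_{\delta+n}$ consists of the members of $p_{\delta+3}$ whose index has parity $b(\delta)$.
\end{itemize}
All choices are made by a fixed well-ordering, using only the earlier part of the tower. The filter $U=U^b$ of this tower is an ultrafilter, and different $b$ give different ultrafilters.

Let $W\le_TU$ be an ultrafilter on $\omega$, witnessed by a monotone $\varphi$. Put $F(r)=\varphi(R(r))$. Choose $N$ as in Lemma~\ref{borel} such that $F\restriction\cR_\delta=f_\delta$ for $\delta=N\cap\omega_1$. Write $\Psi=\Psi_{f_\delta}$. By that lemma,
\begin{equation}\label{base}
\{\Psi(R(r)):r\in\cR,\ r\le p_{\delta+1}\}\text{ is a base of }W.
\end{equation}
As $W$ is proper and non-principal, clauses (a) and (b) of Lemma~\ref{canon} fail for $q=p_{\delta+1}$. So we have $\sigma:\omega\to p_{\delta+1}$ as in clause (c).

We claim that $\sigma(W)=U_{\delta+1}$. Let $T\in U_{\delta+1}$ and $Z\in W$. Choose a tail $r\le p_{\delta+1}$ with $R(r)\subseteq\pi_{\delta+1}^{-1}[T]$ and $\Psi(R(r))\subseteq Z$. Clause (c) gives $j\in Z$ with $\sigma(j)\in T$. Thus $\sigma^{-1}[T]$ meets every member of $W$, so it belongs to $W$. This proves the claim.

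By Lemma~\ref{remember} we get $U\equiv_TU_{\delta+1}\le_{\RK}W$, which proves (a). The ultrafilter $U_{\delta+1}$ is not a $P$-point, so neither is $W$. This proves (b).

Under CH there are $P$-points, so (b) implies that $U$ is not top. By \eqref{base}, $W$ is determined by the tower and $\delta$. So the type of $U$ has at most $\aleph_1=\cc$ members, and it contains the $\cc$ isomorphic copies of $U$. This proves (c). Finally, the $2^{\cc}$ ultrafilters $U^b$ must now fall into $2^{\cc}$ types, and distinct minimal types are incomparable.
\end{proof}

\section{Forcing a large type below the top}

In Section 3 the pieces at a limit stage were chosen to make cofinal maps simple. We now choose them so that no such simplification is possible. A limit stage here resembles a tree of height two: it adds a set $\bigcup_lQ_l$, where the piece $Q_l$ lies inside the $l$-th of the earlier large sets.

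Assume GCH in the ground model. Below, $q\le p$ means that $q$ is stronger than $p$.

\begin{definition}\label{forcing}
A condition $p\in\bbP$ consists of the following objects, to which we add a subscript $p$ when necessary.
\begin{enumerate}[(a)]
\item An ordinal $\delta<\omega_1$, sets $C_\alpha\subseteq\omega$ for $\alpha<\delta$, and a countable family $\cO$ of infinite subsets of $\omega$. The family $\cO$ contains the cofinite sets and all the sets $C_\alpha$ and $\omega\setminus C_\alpha$. The intersection of two members of $\cO$ is empty or belongs to $\cO$. Unions of members of $\cO$ are called \emph{open}.
\item For $O\in\cO$ let $\supp(O)=\{\alpha<\delta:O\subseteq C_\alpha\}$. We require
\[\supp(O\cap O')=\supp(O)\cup\supp(O')\quad\text{whenever }O\cap O'\ne\emptyset.\]
\item A proper filter $\cG$ which has a countable base of open sets and contains the cofinite sets and all the $C_\alpha$.
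\item A countable set $a\subseteq\omega_2$. For each $i\in a$, sets $A^i_\alpha\subseteq\omega$ for $\alpha<\delta$, and a countably generated proper filter $\cW^i$ containing the cofinite sets. We require that for all $O\in\cO$,
\[A^i(O):=\bigcap\{A^i_\alpha:\alpha\in\supp(O)\}\in\cW^i.\]
\end{enumerate}
A set $Y\subseteq\omega$ is \emph{$p$-dense in} $R\in\cO_p$ if it meets every member of $\cO_p$ contained in $R$.

We let $q\le p$ if the sequences of $q$ end-extend those of $p$, the families $\cO,\cG,a,\cW^i$ of $q$ include those of $p$, and:
\begin{enumerate}[(i)]
\item no $O\in\cO_p$ is contained in a set $C_\alpha$ with $\delta_p\le\alpha<\delta_q$;
\item every $Y\in\cO_q$ is $p$-dense in some $R\in\cO_p$.
\end{enumerate}
\end{definition}

By (i), the sets $\supp(O)$ and $A^i(O)$ do not change when the condition is extended. The order is transitive. [Why? Only (ii) needs checking. Let $Y$ be $q$-dense in $R'$, and let $R'$ be $p$-dense in $R$. If $O\in\cO_p$ and $O\subseteq R$, then $O\cap R'\in\cO_q$, so $Y$ meets $O$.] The trivial condition has $\delta=0$, $a=\emptyset$, and $\cO=\cG$ the cofinite sets.

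\begin{lemma}\label{density}
\begin{enumerate}
\item The coordinatewise union of a decreasing $\omega$-sequence of conditions is a lower bound for it. The forcing $\bbP$ is $\aleph_2$-c.c.\ and has size $\aleph_2$.
\item For each $i<\omega_2$, the conditions with $i\in a$ are dense.
\item Let $p\in\bbP$, and for $i\in a_p$ let $A^i$ be an infinite set almost contained in every member of $\cW^i_p$. Then some $q\le p$ has $\delta_q=\delta_p+1$ and $A^i_{\delta_p}=A^i\in\cW^i_q$ for all $i\in a_p$.
\item For each $X\subseteq\omega$, the conditions with $X\in\cG$ or $\omega\setminus X\in\cG$ are dense.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each requirement on the union is inherited from a single term of the sequence. By CH and the $\Delta$-system lemma, among $\aleph_2$ conditions there are two which have the same data in (a)--(c) and agree on the common part of their sets $a$. Their union extends both.

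(2) Add $i$, with all $A^i_\alpha=\omega$ and with $\cW^i$ the cofinite filter.

(3) Choose $C=C_{\delta_p}$ splitting every member of $\cO_p$ into two infinite sets. Add all the sets $O\cap C$ and $O\setminus C$ to $\cO_p$, add $C$ to $\cG_p$, and add $A^i$ to $\cW^i_p$. The new sets are $p$-dense in $O$. In particular they meet $O\setminus C_\alpha$ whenever $\alpha<\delta_p$ and $\alpha\notin\supp(O)$. Hence $\supp(O\cap C)=\supp(O)\cup\{\delta_p\}$ and $\supp(O\setminus C)=\supp(O)$. The requirements follow.

(4) Every $O\in\cO_p$ contains a member of $\cO_p$ in which $X$ or its complement is $p$-dense. Let $\langle G_n\rangle$ be a decreasing open base of $\cG_p$, and choose such a member $O_n\subseteq G_n$ for each $n$. By symmetry assume that the set $S$ of those $n$ for which $X$ is $p$-dense in $O_n$ is infinite.

Add to $\cO_p$ all the sets $X\cap O$ such that $X$ is $p$-dense in $O$. They are infinite, because $\cO_p$ contains the cofinite sets, and $\supp(X\cap O)=\supp(O)$. Add the open set $\bigcup_{n\in S}(X\cap O_n)$ to $\cG_p$. The result is a condition below $p$.
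\end{proof}

So $\bbP$ adds no reals and preserves cardinals and GCH. For a generic filter $\mathbf G$ let
\[U=\bigcup_{p\in\mathbf G}\cG_p,\qquad W_i=\bigcup\{\cW^i_p:p\in\mathbf G,\ i\in a_p\}.\]

\begin{lemma}\label{below}
$U$ is an ultrafilter. The $W_i$, for $i<\omega_2$, are distinct selective ultrafilters, and each is Tukey below $U$.
\end{lemma}

\begin{proof}
The first assertion is \ref{density}(4). In \ref{density}(3) we may take $A^i$ homogeneous for a given colouring of pairs, or inside a given member of $\cW^i_p$, or disjoint from $A^j$ for a given $j\ne i$. So the $W_i$ are distinct selective ultrafilters, and each $Z\in W_i$ contains some $A^i_{\alpha(Z)}$.

Consider the map $Z\mapsto C_{\alpha(Z)}$ from $W_i$ to $U$. Suppose that $\mathcal Z\subseteq W_i$ and $\bigcap_{Z\in\mathcal Z}C_{\alpha(Z)}\in U$. This intersection contains some $O\in\cO_p$, where $p\in\mathbf G$ and $i\in a_p$. By \ref{forcing}(i), all the ordinals $\alpha(Z)$, $Z\in\mathcal Z$, belong to $\supp(O)$. Hence $\bigcap\mathcal Z\supseteq A^i(O)\in W_i$. So the map sends unbounded families to unbounded families.
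\end{proof}

It remains to show that $U$ is not top. Fix a name $\langle\dot X_\xi:\xi<\omega_1\rangle$ for a sequence of members of $U$.

\begin{definition}
For $Y\in\cO_q$ let $Y^+=Y\cup\{(i,m):i\in a_q,\ m\in A^i(Y)\}$.

A \emph{promise} for $p$ is a finite sequence $s=\langle(R_l,K_l):l<k\rangle$, where $R_l\in\cO_p$ and $K_l$ is a finite subset of $\omega\cup(a_p\times\omega)$. For $\beta<\omega_1$, a \emph{witness} for $(p,\beta,s)$ is a tuple $(q,\xi,X,\langle Y_l:l<k\rangle)$ such that:
\begin{itemize}
\item[--] $q\le p$, $\xi>\beta$, $X\in\cG_q$, and $q$ forces $\dot X_\xi=X$;
\item[--] $Y_l\in\cO_q$, $Y_l\subseteq X$, $Y_l$ is $p$-dense in $R_l$, and $K_l\subseteq Y_l^+$, for each $l<k$.
\end{itemize}
The pair $(p,s)$ is \emph{sound} if $(p',\beta,s)$ has a witness for all $p'\le p$ and $\beta<\omega_1$.
\end{definition}

Soundness is preserved when $p$ is extended. The empty promise is sound for every $p$, because no reals are added.

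\begin{lemma}\label{extend}
Let $(p,s)$ be sound. In each of the following cases there is a sound pair $(p',s')$ with $p'\le p$ and $s'$ as described.
\begin{enumerate}[(a)]
\item An open set $H\in\cG_p$ is given, and $s'$ is $s$ followed by an entry $(R,\emptyset)$ with $R\subseteq H$.
\item An index $l$ and a set $O\in\cO_p$ with $O\subseteq R_l$ are given, and $s'$ is obtained by adding a point of $O$ to $K_l$.
\item An index $i\in a_p$ and a set $Z\in\cW^i_p$ are given, and $s'$ is obtained by adding one pair $(i,m)$ with $m\in Z$ to all the sets $K_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose not. For each $p'\le p$ there are only countably many promises $s'$ for $p'$ of the described form. For each of them there are $p''\le p'$ and $\beta$ such that $(p'',\beta,s')$ has no witness.

Using bookkeeping, choose $p=p_0\ge p_1\ge\cdots$ and ordinals $\beta_n$ with the following property. If $s'$ is a promise of the described form for some $p_m$, then for some $n\ge m$ the triple $(p_n,\beta_n,s')$ has no witness. Let $p_\omega$ be the union of the $p_n$, and let $\beta=\sup_n\beta_n$. Take a witness $(q,\xi,X,\langle Y_l\rangle)$ for $(p_\omega,\beta,s)$.

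We turn it into a witness for $(p_\omega,\beta,s')$, for some $s'$ of the described form. This is a contradiction, since it is then a witness for $(p_n,\beta_n,s')$ whenever $s'$ is a promise for $p_n$.

In case (b), $Y_l$ meets $O$, and we add a point of $Y_l\cap O$. In case (c), take $m$ in $Z\cap\bigcap_lA^i(Y_l)$, which belongs to $\cW^i_q$.

In case (a), $X\cap H\in\cG_q$, and $H$ is a union of members of $\cO_p$. So there are $H'\in\cO_p$ with $H'\subseteq H$ and $Y\in\cO_q$ with $Y\subseteq X\cap H'$. As $q\le p_\omega$, the set $Y$ is $p_\omega$-dense in some $R'\in\cO_{p_\omega}$. Then $R=R'\cap H'$ is non-empty and $Y$ is $p_\omega$-dense in $R$. Append $(R,\emptyset)$ to $s$ and $Y$ to the witness.
\end{proof}

\begin{lemma}\label{nottop}
It is forced that $\bigcap_{\xi\in I}\dot X_\xi\in U$ for some infinite $I\subseteq\omega_1$.
\end{lemma}

\begin{proof}
Below a given condition we construct sound pairs $(p_k,s_k)$. The conditions $p_k$ decrease, and $s_k$ has entries $(R_l,K_l)$ for $l\le k$, where $R_l$ stays fixed and $K_l$ grows with $k$. Get $(p_0,s_0)$ from \ref{extend}(a) with $H_0=\omega$.

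At step $k$, take a witness $(q_k,\xi_k,X_k,\langle Y_{k,l}:l\le k\rangle)$ for $(p_k,\xi_{k-1},s_k)$, where $\xi_{-1}=0$. For $l\le k$ put
\[S_{l-1,l}=R_l,\qquad S_{k,l}=S_{k-1,l}\cap Y_{k,l}.\]
Since $Y_{k,l}$ is $p_k$-dense in $R_l$, we have:
\begin{itemize}
\item[$(*)_1$] if $O\in\cO_{p_k}$ meets $S_{k-1,l}$, then $O$ meets $S_{k,l}$.
\end{itemize}
In particular $S_{k,l}\in\cO_{q_k}$. Obtain $(p_{k+1},s_{k+1})$ from $(q_k,s_k)$ by finitely many applications of Lemma~\ref{extend}, as follows.
\begin{itemize}
\item[$(\alpha)$] Consider finitely many pairs $(l,O)$ with $l\le k$ and $O\in\cO_{q_k}$. Whenever $O$ meets $S_{k,l}$, add to $K_l$ a point of $O\cap S_{k,l}$ which has not yet been added to any $K_{l'}$.
\item[$(\beta)$] Consider finitely many $i\in a_{q_k}$, each with a set $Z^i_k\in\cW^i_{q_k}$. Add to all the sets $K_l$, $l\le k$, a pair $(i,m^i_k)$ with $m^i_k\in Z^i_k\cap\bigcap_{l\le k}A^i(S_{k,l})$.
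\item[$(\gamma)$] Choose an open $H_{k+1}\in\cG_{q_k}$ contained in $X_0\cap\dots\cap X_k$, and append an entry $(R_{k+1},\emptyset)$ with $R_{k+1}\subseteq H_{k+1}$.
\end{itemize}
Let $p_\omega$ be the union of the $p_k$. By bookkeeping we arrange the following for all sufficiently large $k$, the bound depending on the object. Each pair $(l,O)$ with $O\in\cO_{p_\omega}$, and each $i\in a_{p_\omega}$, is considered at step $k$. Each member of $\cW^i_{p_\omega}$ contains $Z^i_k$, and each member of $\cG_{p_\omega}$ contains $H_k$.

Let $Q_l$ be the set of all points ever added to $K_l$ in $(\alpha)$. These sets are pairwise disjoint. A point added at step $k$ lies in $S_{k,l}$, and by the promise it lies in $Y_{k',l}$ for all $k'>k$. Hence $Q_l\subseteq S_{k,l}$ for all $k\ge l$, and:
\begin{itemize}
\item[$(*)_2$] for $O\in\cO_{p_\omega}$, the set $O\cap Q_l$ is infinite if $O$ meets all the $S_{k,l}$, and is empty otherwise.
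\end{itemize}
Let $J_l=\bigcup_{k\ge l}\supp(S_{k,l})$. Then:
\begin{itemize}
\item[$(*)_3$] if $O\cap Q_l\ne\emptyset$, then $\supp(O\cap Q_l)=\supp(O)\cup J_l$.
\end{itemize}
[Why? By $(*)_2$, the set $O\setminus C_\alpha$ misses $Q_l$ if and only if it misses some $S_{k,l}$. This means that $\alpha\in\supp(O\cap S_{k,l})=\supp(O)\cup\supp(S_{k,l})$.]

For $i\in a_{p_\omega}$ let $M^i$ be the set of all the numbers $m^i_k$. Then:
\begin{itemize}
\item[$(*)_4$] $M^i$ is infinite, and is almost contained in each member of $\cW^i_{p_\omega}$ and in each set $\bigcap_{\alpha\in J_l}A^i_\alpha$.
\end{itemize}
[Why? The first two assertions follow from the choice of the $Z^i_k$. If $l\le k$, then $m^i_k\in A^i(S_{k,l})$, and by the promise $m^i_k\in A^i(Y_{k',l})$ for all $k'>k$. By \ref{forcing}(b), $J_l$ is the union of the supports of these sets.]

Define $p^*$ from $p_\omega$ by three changes. Add to $\cO_{p_\omega}$ all the non-empty sets $O\cap Q_l$. Add $Q=\bigcup_lQ_l$ to $\cG_{p_\omega}$. Replace $\cW^i_{p_\omega}$ by the filter of sets almost containing $M^i$.

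Then $p^*$ is a condition. Clause (a) of \ref{forcing} holds by $(*)_2$ and the disjointness of the $Q_l$. Clause (b) holds by $(*)_3$. Clause (c) holds because $Q$ is open and $\emptyset\ne Q_l\subseteq H_l$. Clause (d) holds by $(*)_3$ and $(*)_4$.

Next, $p^*\le p_n$ for every $n$. We need only check \ref{forcing}(ii) for a non-empty set $O\cap Q_l$. Choose $k\ge l,n$ with $O\in\cO_{p_{k+1}}$. The set $O\cap S_{k,l}$ belongs to $\cO_{p_{k+1}}$, so it is $p_n$-dense in some $R\in\cO_{p_n}$. Let $O'\in\cO_{p_n}$ and $O'\subseteq R$. Then $O'\cap O$ meets $S_{k,l}$. By $(*)_1$ it meets all later $S_{k',l}$, so by $(*)_2$ it meets $Q_l$. Thus $O\cap Q_l$ is $p_n$-dense in $R$.

Finally, $Q_l\subseteq H_l\subseteq X_k$ for $k<l$, and $Q_l\subseteq Y_{k,l}\subseteq X_k$ for $k\ge l$. So $p^*$ forces $\bigcap_k\dot X_{\xi_k}\supseteq Q\in U$.
\end{proof}

This answers Question~\ref{qsize}.

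\begin{theorem}\label{large}
It is consistent with GCH that there is an ultrafilter $U$ on $\omega$ such that:
\begin{enumerate}[(a)]
\item $U$ is not Tukey top;
\item $2^{\cc}$ selective ultrafilters are Tukey below $U$;
\item the Tukey type of $U$ has $2^{\cc}$ members.
\end{enumerate}
\end{theorem}

\begin{proof}
Work in the extension by $\bbP$, where $\cc=\aleph_1$ and $2^{\cc}=\aleph_2$. Suppose that $g:[\omega_1]^{<\omega}\to U$ sends unbounded families to unbounded families. Then $\bigcap_{\xi\in I}g(\{\xi\})\notin U$ for every infinite $I$, contrary to Lemma~\ref{nottop}. This proves (a). Clause (b) is Lemma~\ref{below}.

For (c), consider the Fubini products $U\cdot W_i$ on $\omega\times\omega$. They are distinct, since their second projections are the $W_i$. Their first projection is $U$, so $U\le_TU\cdot W_i$.

For the converse, let $\varphi:U\to W_i$ be monotone with range a base. The map
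\[X\longmapsto\{(n,m):n\in X,\ m\in\varphi(X),\ m>\varphi(X)(n)\}\]
is monotone from $U$ to $U\cdot W_i$. Every member of $U\cdot W_i$ contains a set $\bigcup_{n\in X_0}\{n\}\times Y_n$, where $X_0\in U$ and $\langle Y_n\rangle$ is a decreasing sequence in $W_i$. By selectivity there is $Y\in W_i$ such that $m'\in Y_m$ whenever $m<m'$ are in $Y$. If $X\subseteq X_0$ and $\varphi(X)\subseteq Y$, then the image of $X$ is contained in that set. So $U\cdot W_i\le_TU$. Transferring these $\aleph_2$ ultrafilters to $\omega$ by a fixed bijection gives (c).
\end{proof}

\end{document}
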